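\documentclass[12pt,letterpaper,leqno]{amsart}
\usepackage{amssymb,amsfonts,mathrsfs,booktabs}
\usepackage{geometry}
\usepackage{hyperref}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\Sim}{\mathrm{Sim}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\title[Conformal oscillation without nondegeneracy]{Conformal oscillation without nondegeneracy for the three-dimensional quintic wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

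\begin{document}
\begin{abstract}
Chen, Holmer and Shen constructed a bounded global solution of the focusing quintic wave equation on $\R^3$ whose core alternates between two inequivalent conformal images of a Hopf stationary state. Such a solution has no soliton resolution with fixed profiles. We give a short proof of their theorem, with the same profile, symmetry, times and bounds. The proof does not determine the kernel of the linearized operator, and so it needs no computer-assisted verification. An expansion at spatial infinity shows that radiation can push on every zero mode in both directions. The core can then be made to follow a path fixed in advance, by a contraction in weighted supremum norms. The argument applies to every half-turn odd stationary state with a nonzero dipole tail.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the long-time shape of real solutions to
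\begin{equation}\label{eq:wave}
 u_{tt}-\Delta u=u^5,\qquad \vec u=(u,u_t)\in\cH:=\dot H^1(\R^3)\times L^2(\R^3).
\end{equation}
Solutions are understood to be continuous in $\cH$ and to lie in $L^5_tL^{10}_x$ on compact time intervals. A stationary state is a nonzero $Q\in\dot H^1$ with $-\Delta Q=Q^5$. The whole conformal group acts on stationary states. Its subgroup $\Sim$, generated by translations, dilations and orthogonal maps, also acts on solutions of \eqref{eq:wave}.

Duyckaerts, Jia, Kenig and Merle \cite{DJKM} proved that a bounded global solution splits into radiation and traveling waves along some sequence of times. Conjecture~5.5 of \cite{DKM} asks for one list of traveling waves that serves every sequence. Chen, Holmer and Shen \cite[Theorem~1.1]{CHS} refuted it by moving a core back and forth in a conformal direction transverse to $\Sim$. Their proof rests on the nondegeneracy of the core, that is, on the fact that every zero mode of $-\Delta-5Q^4$ comes from the conformal group. We show that the theorem can be proved without this fact, and much more briefly.

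\subsection{Main results}
Let $\mathscr R(x_1,x_2,x_3)=(-x_1,-x_2,x_3)$. Throughout the paper a function is called \emph{odd} if $f\circ\mathscr R=-f$. We denote by $Q_o$ the odd Hopf state of \cite{CHS}, whose definition is recalled in Section~\ref{sec:hopf}. Traveling profiles are the Cauchy data of Lorentz transforms of stationary states. Two sequences of similarities, with centers $x_n,x_n'$ and scales $s_n,s_n'$, are called separated when
\[
 \frac{s_n}{s_n'}+\frac{s_n'}{s_n}+\frac{|x_n-x_n'|^2}{s_ns_n'}\longrightarrow\infty .
\]

\begin{theorem}[{Chen, Holmer and Shen \cite[Theorem~1.1]{CHS}}]\label{th:main}
There are a smooth local chart $q_\xi$, $\xi\in\R^4$, of stationary states with $q_0=Q_o$, and a unit vector $e\in\R^4$, such that the following holds for all small $d>0$. Equation \eqref{eq:wave} has an odd solution $u$ on $[0,\infty)$, bounded in $\cH$, for which some free wave $v_+$ and some smooth path $\xi$ satisfy
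\begin{gather}
 \|\vec u(0)-(Q_o,0)\|_{\cH}+\|\vec v_+(0)\|_{\cH}\lesssim d^3,\qquad \|\xi\|_{L^\infty}\lesssim d,\label{eq:main-bounds}\\
 \lim_{t\to\infty}\|\vec u(t)-\vec v_+(t)-(q_{\xi(t)},0)\|_{\cH}=0.\label{eq:main-limit}
\end{gather}
At the times $T_n=4^nd^{-5}$ one has
\begin{equation}\label{eq:main-nodes}
 \xi(T_{2k})=0,\qquad \xi(T_{2k+1})=de\quad(k\ge0),\qquad
 \dist_{\dot H^1}(q_{de},\Sim\cdot Q_o)\gtrsim d .
\end{equation}
The sequence $\vec u(T_n)$ cannot be written, up to $o_{\cH}(1)$, as the value at $T_n$ of a fixed free wave plus the images of finitely many fixed traveling profiles under pairwise separated sequences in $\Sim$.
\end{theorem}

We deduce this from a statement about an arbitrary slow path of stationary states. Put
\[
 \rho(x)=\la x\ra=(1+|x|^2)^{\frac12},\qquad m(t)=(T^2+t^2)^{-\frac12},
\]
where $T\ge1$ is a parameter.

\begin{theorem}[A core on a prescribed path]\label{th:path}
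Let $Q$ be a smooth odd stationary state such that
\begin{equation}\label{eq:dipole}
 Q(x)=\frac{\kappa\cdot x}{|x|^3}+O(|x|^{-3})\quad(|x|\to\infty),\qquad \kappa\in\R^3\setminus\{0\}.
\end{equation}
There are $d_*,T_*>0$ with the following property. Let $0<d\le d_*$ and $T\ge T_*$. Suppose that $q\in C^2(\R\times\R^3)$, that each $q(t)$ is an odd stationary state, and that
\begin{equation}\label{eq:path}
 |\partial_t^k(q-Q)|\le d\,m^k\rho^{-2}\qquad(k=0,1,2).
\end{equation}
Then there are an odd solution $u$ of \eqref{eq:wave} on $[0,\infty)$ and a free wave $v_+$ such that, for all $t\ge0$,
\begin{equation}\label{eq:shadow}
 \|\vec v_+(0)\|_{\cH}\lesssim_Q\Big(\frac dT\Big)^{\frac12},\qquad
 \|\vec u(t)-\vec v_+(t)-(q(t),0)\|_{\cH}\lesssim_Q\Big(\frac d{T+t}\Big)^{\frac12}.
\end{equation}
\end{theorem}

Theorem~\ref{th:path} has no spectral hypothesis. The paper \cite{CHS} also contains two constructions of two-bubble towers. They are separate results, and we do not reprove them.

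\subsection{Relation to previous work}
Chen, Holmer and Shen have given three counterexamples. One is in five dimensions \cite{CHS5}, one is at a single-node state in three dimensions \cite{CHS3}, and the third is Theorem~\ref{th:main}. Each proof identifies the full linearized kernel, establishes estimates for a projected wave flow, and selects a train of packets together with the modulation parameters of the core. For the Hopf state the first step is computer-assisted \cite[Appendix~A]{CHS}.

The driving mechanism used below is theirs. The square of an oscillating wave exerts a mean force on the zero modes. At high frequency this force is a line integral, and forces at distinct frequencies add with positive coefficients. The geometry in Section~\ref{sec:hopf} and the final comparison in Section~\ref{sec:exclusion} are also shortened forms of their arguments. In \cite{CHS} the line integrals are shown to take both signs by a conformal identity, which applies only to conformal zero modes. Lemma~\ref{lem:lines} takes its place here. We use no result of these papers without proof.

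Degenerate states are allowed in the later work \cite[Proposition~2.6]{CHSconf}. There a core recurs, after a conformal normalization, along an analytic arc that is transverse to the conformal orbits and has constant kernel dimension. That statement does not cover a path inside the orbit of a given state, nor the bounds \eqref{eq:main-bounds}.

Pillai \cite{Pillai,PillaiWM} prescribes the scale of a ground state and finds low-frequency radiation that produces it. Chung and Han \cite{CH} prescribe a shape oscillating in $\log t$ for the critical Schr\"odinger equation, and they meet the solvability conditions through the Taylor coefficients of a free solution at the origin. Our dipole wave is a control of this type. Reaching missing directions through nonlinear terms is familiar in control theory \cite{CC}. We invert a convolution operator through its symbol, in the spirit of the Wiener method of Beceanu and Goldberg \cite{BG}, and we treat frequency zero as a Grushin problem \cite{SZ}.

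\subsection{Outline of the proof}
Let $V=5Q^4$ and let $S$ be the advanced fundamental solution of the wave equation. We solve $u=v_++S(u^5)$, whose linearization at $Q$ leads to the operator $A=1-VS$. Its symbol $A(\tau)$ in the time frequency is invertible for every real $\tau\ne0$ (Section~\ref{sec:linear}). Unstable modes correspond to imaginary $\tau$. They play no role, because we do not ask for a causal inverse.

The only obstruction is therefore the finite-dimensional cokernel of $A(0)$. In Section~\ref{sec:controls} we fill it with forces produced by $v_+$. A free wave close to $\alpha(t)x_1$ near the core produces the force $\alpha x_1V$. An oscillating wave $a(t)\Re(e^{i\omega t}\phi)$ produces the mean force $5a^2Q^3|\phi|^2$. The acceleration of the path is $O(t^{-2})$, so it suffices to take $\alpha=O(t^{-2})$ and $a=O(t^{-1})$. Both waves then have finite energy.

Since every zero mode is controlled, the path never has to be adjusted, and there are no modulation equations. Section~\ref{sec:selection} finds the amplitudes and the remainder by one contraction. All nonlinear estimates are pointwise.

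\section{The Hopf state and its odd chart}\label{sec:hopf}
We verify \eqref{eq:dipole} for $Q_o$ and find a conformal direction that changes its shape.

\subsection{The profile and its zeros on the axis}
Let $D=\{y\in\Sph^2:y_1,y_2>0\}$. Let $h$ be any smooth solution of $(-4\Delta_{\Sph^2}+\frac34)h=h^5$ that is positive in $D$ and changes sign under each of $y_1\mapsto-y_1$ and $y_2\mapsto-y_2$. The profile selected in \cite{CHS} is such a function. For existence, minimize $\int_D(4|\nabla h|^2+\frac34h^2)$ over $H^1_0(D)$ subject to $\|h\|_6=1$. The embedding in $L^6(D)$ is compact, so there is a nonnegative minimizer. A multiple of it, reflected across the two sides, has the required properties by elliptic regularity and the maximum principle.

On $\Sph^3\subset\C^2$ consider the Hopf map $\pi_H(z)=(2z_1\bar z_2,|z_1|^2-|z_2|^2)$. The function $h\circ\pi_H$ solves $(-\Delta_{\Sph^3}+\frac34)f=f^5$. With $p_\pm=2^{-\frac12}(1,\pm1)$, define
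\[
 \Pi(x)=\frac{(|x|^2-1+2ix_1)p_++2(x_3+ix_2)p_-}{1+|x|^2},\qquad
 Q_o=\frac{\sqrt2}{\rho}\,h\circ\pi_H\circ\Pi .
\]
The map $\Pi$ is an inverse stereographic projection with pole $p_+$, so $Q_o$ is a stationary state. It is odd because $\Pi\circ\mathscr R=\overline\Pi$.

The $x_3$-axis and the point at infinity correspond to the real circle, on which $\pi_H(\cos\theta,\sin\theta)=(\sin2\theta,0,\cos2\theta)$. The gradient of $h$ vanishes at $(0,0,\pm1)$ by the two reflections. At the other points of $\{y_2=0\}$ it is nonzero by the Hopf boundary lemma. Since $\pi_H$ is a submersion, $h\circ\pi_H$ has exactly four critical zeros on the real circle. The pole $p_+$ is a regular zero, and Taylor expansion there proves \eqref{eq:dipole} for $Q_o$.

\subsection{The chart and shape separation}
Let $\mathbf e_3=(0,0,1)$. The conformal vector fields
\[
 \cX_\xi=\xi_1\mathbf e_3+\xi_2x+\xi_3(2x_3x-|x|^2\mathbf e_3)+\xi_4(-x_2,x_1,0)
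\]
are invariant under $\mathscr R$ and extend smoothly to $\Sph^3$. Let $\Phi_\xi$ be the time-one flow of $\cX_\xi$, and put
\[
 q_\xi=|\det D\Phi_\xi|^{\frac16}\,Q_o\circ\Phi_\xi,\qquad e=(0,0,1,0).
\]
Each $q_\xi$ is an odd stationary state. On the sphere, $\rho q_\xi$ is smooth jointly with $\xi$, and it vanishes at $p_+$ by oddness. Hence
\begin{equation}\label{eq:chart-decay}
 |\partial_\xi^\mu q_\xi|\lesssim_\mu\rho^{-2}\qquad(|\xi|\le1).
\end{equation}
We shall use twice the following fact, which holds for $f\in C_c$ by inspection and for $f\in L^6$ by density:
\begin{equation}\label{eq:escape}
 \Psi_n\text{ leaves every compact subset of }\Sim\quad\Longrightarrow\quad\Psi_nf\rightharpoonup0\ \text{ in }L^6 .
\end{equation}

\begin{proposition}[Shape separation]\label{pr:shape}
The map $\xi\mapsto q_\xi\in\dot H^1$ is an immersion at zero, and $\dist_{\dot H^1}(q_{de},\Sim\cdot Q_o)\gtrsim d$ for small $d>0$.
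\end{proposition}
\begin{proof}
Write $\cL_\cX=\cX\cdot\nabla+\frac16\operatorname{div}\cX$ for the infinitesimal action. Suppose $\cL_{\cX_\xi}Q_o=0$. The flow of $\cX_\xi$ then preserves $Q_o$. It also preserves the axis together with infinity, so it fixes each of the four critical zeros. The polynomial $\xi_1+\xi_2x_3+\xi_3x_3^2$ thus has four roots and vanishes. Since $Q_o$ is odd, it is not invariant under rotation about the axis, and $\xi_4=0$ as well. This proves the first assertion.

Next, $\cL_{\cX_e}Q_o\ne\cL_\cX Q_o$ for every infinitesimal similarity $\cX$. Otherwise, by taking odd parts, we could assume that $\cX$ is invariant under $\mathscr R$. Then $\cX=\cX_\xi$ with $\xi_3=0$, contrary to the first assertion.

Suppose finally that $\|q_{d_ne}-\Psi_nQ_o\|_{\dot H^1}=o(d_n)$ with $d_n\downarrow0$ and $\Psi_n\in\Sim$. By \eqref{eq:escape}, a subsequence of $\Psi_n$ converges to an element of the stabilizer of $Q_o$. After multiplication on the right by elements of the stabilizer, we have $\Psi_n=\exp\cL_{\cX_n}$, where $\cX_n\to0$ in a fixed complement of its Lie algebra. Thus
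\[
 d_n\cL_{\cX_e}Q_o=\cL_{\cX_n}Q_o+o(d_n+|\cX_n|).
\]
The map $\cX\mapsto\cL_\cX Q_o$ is injective on this complement, so $|\cX_n|\lesssim d_n$. A limit point of $\cX_n/d_n$ contradicts the preceding paragraph.
\end{proof}

\section{Linear wave estimates}\label{sec:linear}
From now until Section~\ref{sec:exclusion}, $Q$ and $q$ are as in Theorem~\ref{th:path}. Oddness forces $\kappa_3=0$, and we rotate about the axis so that $\kappa=(\kappa_1,0,0)$ with $\kappa_1>0$. We set $V=5Q^4$ and $V_q=5q^4$, both of which are $O(\rho^{-8})$, and
\begin{equation}\label{eq:S}
 SF(t,x)=\int\frac{F(t+|x-y|,y)}{4\pi|x-y|}\dd y,\qquad
 G_\tau f(x)=\int\frac{e^{i\tau|x-y|}}{4\pi|x-y|}f(y)\dd y .
\end{equation}
Implicit constants never depend on $d$ or $T$.

\subsection{Convolution in time}
Let $X$ and $Y$ be the Banach spaces of continuous odd complex functions on $\R^3$ with norms
\[
 \|f\|_X=\sup\rho^{-2}|f|,\qquad \|f\|_Y=\sup\rho^{\frac{11}2}|f| .
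\]
Multiplication by $V$ maps $X$ to $Y$. For a continuous function $f$ from $\R$ to a Banach space $B$, put $\|f\|_{B,k}=\sup_tm(t)^{-k}\|f(t)\|_B$. Since $1/m$ is $1$-Lipschitz,
\begin{equation}\label{eq:m}
 |m'|\le m^2\le m/T,\qquad m(t+s)\le(1+|s|/T)\,m(t).
\end{equation}

We call an operator $M$ \emph{admissible} from $B$ to $B'$ if
\[
 Mf(t)=M_0f(t)+\int_\R\mathsf k(s)f(t+s)\dd s,\qquad \|\mathsf k(s)\|_{B\to B'}\lesssim\la s\ra^{-3},
\]
with $M_0$ bounded and $\mathsf k$ strongly continuous. It is determined by its symbol $M(\tau)=M_0+\int e^{i\tau s}\mathsf k(s)\dd s$. Compositions of admissible operators are admissible, and their symbols multiply. By Fourier inversion, an operator-valued $C^3$ function is an admissible symbol if it and its first three derivatives are $O(\la\tau\ra^{-2})$.

\begin{lemma}[Slow amplitudes]\label{lem:slow}
Let $M$ be admissible and $k\in\{1,2\}$. Then $\|Mf\|_{B',k}\lesssim_M\|f\|_{B,k}$. If $a$ is a bounded scalar $C^1$ function, $\omega\in\R$ and $\phi\in B$, then
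\[
 \|M(ae^{i\omega t}\phi)-ae^{i\omega t}M(\omega)\phi\|_{B',k}\lesssim_M\|\phi\|_B\,\sup m^{-k}|a'| .
\]
\end{lemma}
\begin{proof}
Fix $t$ and split the integral at $|s|=1/(2m(t))$. In the inner region $m(t+s)\le2m(t)$. Over the outer region the integrals of $\la s\ra^{-3}$ and $|s|\la s\ra^{-3}$ are $O(m(t)^2)$ and $O(m(t))$. Since $m\le1$, the first estimate follows. For the second we may assume $|a'|\le m^k$. Then $|a(t+s)-a(t)|\lesssim|s|m(t)^k$ in the inner region. In the outer region this difference is at most $|s|$ if $k=1$, and at most $\int m^2\le\pi$ if $k=2$.
\end{proof}

The operator $S$ is admissible from $Y$ to $X$, with symbol $G_\tau$. Indeed its kernel vanishes for $s\le0$, and for $s>0$ it is
\[
 \mathsf k(s)f(x)=\frac1{4\pi s}\int_{|y-x|=s}f .
\]
Let $\|f\|_Y\le1$. This quantity is bounded for $s\le1$. For $s\ge1$ it is $O(s^{-\frac92})$ when $|x|\le\frac s2$, and otherwise it is $O(s^{-1})=O(\rho^2s^{-3})$.

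\subsection{The linearized integral equation}
Let $A=1-VS$, with symbol $A(\tau)=1-VG_\tau$ acting on $Y$. Write $L^{2,\gamma}=L^2(\rho^{2\gamma}\dd x)$. We quote two classical results. The first is the high-energy bound of Agmon \cite[Appendix~A]{Agmon} and Jensen and Kato \cite[Section~8]{JK},
\begin{equation}\label{eq:agmon}
 \|\partial_\tau^kG_\tau\|_{L^{2,\gamma}\to L^{2,-\gamma}}\lesssim|\tau|^{-1}\qquad(\tau\in\R,\ |\tau|\ge1,\ \gamma>k+\tfrac12).
\end{equation}
The second is the absence of positive eigenvalues and resonances \cite{Kato,Agmon}: for a real potential $V=O(\rho^{-8})$, real $\tau\ne0$ and $\gamma>\frac12$, the equation $f=VG_\tau f$ has no nonzero solution in $L^{2,\gamma}$. We fix $\gamma=\frac{15}4$. Then $Y\subset L^{2,\gamma}$, the potential maps $L^{2,-\gamma}$ to $L^{2,\gamma}$, and \eqref{eq:agmon} applies for $k\le3$.

Let $\cN$ be the space of real odd solutions of $-\Delta K=VK$ with $K=O(\rho^{-1})$. We call them zero modes. They satisfy $K=G_0VK$ by Liouville's theorem.

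\begin{lemma}[The symbol on the real line]\label{lem:symbol}
The function $A(\tau)$ is $C^3$, and it is invertible for $\tau\ne0$. If $\chi\in C_c^\infty(\R)$ equals one near zero, then $(1-\chi(\tau))A(\tau)^{-1}$ is an admissible symbol. The space $\cN$ is finite-dimensional, and
\begin{equation}\label{eq:range}
 \ran A(0)=\Big\{f\in Y:\int Kf=0\ \text{ for all }K\in\cN\Big\}.
\end{equation}
\end{lemma}
\begin{proof}
Put $B_\tau=VG_\tau$. The kernel of $\partial_\tau^kG_\tau$ has modulus $|x-y|^{k-1}/4\pi$, so Cauchy--Schwarz gives $|\partial_\tau^kG_\tau f|\lesssim\rho^2\|f\|_{L^{2,\gamma}}$ for $k\le3$. Thus $B_\tau:L^{2,\gamma}\to Y$ is uniformly bounded together with three derivatives. This remains true with an extra factor $|x-y|^{\frac18}$ in the kernel, so the third derivative is H\"older continuous.

The operator $G_\tau$ maps bounded subsets of $Y$ to bounded subsets of $C^1_b$. Hence $B_\tau$ is compact on $Y$, and $A(\tau)$ has index zero. For $\tau\ne0$ it is injective, and so invertible. The kernel of $A(0)$ is the complex span of $V\cN$. The symmetry of $G_0$ proves the inclusion $\subset$ in \eqref{eq:range}, and the two sides have the same codimension.

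For large $|\tau|$ we write
\[
 A(\tau)^{-1}-1-B_\tau-B_\tau^2=B_\tau A(\tau)^{-1}B_\tau^2 .
\]
By \eqref{eq:agmon} and a Neumann series, $A(\tau)^{-1}B_\tau^2$ and its first three derivatives are $O(\tau^{-2})$ on $L^{2,\gamma}$. The left factor $B_\tau$ returns to $Y$. Therefore $(1-\chi)A^{-1}$ differs from the admissible symbol $1+B_\tau+B_\tau^2$ by an admissible symbol.
\end{proof}

\subsection{Pointwise bounds on the half-line}
For $t\ge0$ put $\sigma(t,x)=T+t+|x|$. Every estimate containing $\sigma$ is asserted for $t\ge0$ only. If $|s|\le|x|$, then $\sigma\le(T+|t+s|)(1+2|x|)$. Hence
\begin{equation}\label{eq:weights}
 \rho\le\sigma,\qquad \sigma^{-1}\le m(t),\qquad m(t+s)\lesssim\rho\,\sigma^{-1}\quad(|s|\le|x|).
\end{equation}
Moreover $\sigma(t+|x-y|,y)\ge\sigma(t,x)$, and $G_0\rho^{-\frac52}$ is bounded. By \eqref{eq:S},
\begin{equation}\label{eq:cone}
 |F|\le\rho^{-\frac52}\sigma^{-k}\quad\Longrightarrow\quad|SF|\lesssim\sigma^{-k}\qquad(k=1,2).
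\end{equation}

\begin{lemma}[Superposed plane waves]\label{lem:free}
Let $g\in C^\infty(\Sph^2)$, and let $b$ be continuous with $|b|\le m$. The free wave $v(t,x)=\int_{\Sph^2}g(\theta)b(t+x\cdot\theta)\dd\theta$ satisfies
\[
 \|\vec v(0)\|_{\cH}\lesssim_gT^{-\frac12},\qquad |v|\lesssim_g\rho^{\frac1{10}}\sigma^{-1}.
\]
\end{lemma}
\begin{proof}
The positive frequencies of $b$ produce a half-wave whose spatial Fourier transform at $\lambda\theta$ is a constant times $e^{i\lambda t}\lambda^{-2}\widehat b(\lambda)g(\theta)$. The negative frequencies are treated alike. Plancherel's theorem and density give $\|\vec v(0)\|_{\cH}\lesssim\|g\|_2\|b\|_2$, and $\|m\|_2\lesssim T^{-\frac12}$.

With $r=|x|$ we have $|v|\lesssim_gr^{-1}\int_{t-r}^{t+r}m$. If $r\le\frac12(T+t)$, the integrand is $O(\sigma^{-1})$. Otherwise $r\gtrsim\sigma$, and the integral is at most $\int_{-3r}^{3r}m\lesssim\log(2+r)$.
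\end{proof}

\begin{lemma}[The moving core]\label{lem:core}
For $t\ge0$ we have $q=S(q^5+q_{tt})$. The function $\eta=S(q^5)-q$ satisfies
\begin{equation}\label{eq:eta}
 |\eta|\lesssim d\min(\sigma^{-1},\rho^3\sigma^{-2}).
\end{equation}
\end{lemma}
\begin{proof}
We have $q=G_0q^5$, and so $|\nabla q|\lesssim\rho^{-2}$. Apply Kirchhoff's formula to $(\partial_t^2-\Delta)q=q^5+q_{tt}$, backward from time $t+r$. The data contribute at most the mean of $|q|+r|\nabla q|+r|q_t|$ over the sphere of radius $r$ about $x$. This tends to zero as $r\to\infty$, which proves the identity. With $r=|x-y|$,
\[
 \eta(t,x)=\int\frac{q^5(t+r,y)-q^5(t,y)}{4\pi r}\dd y .
\]
By \eqref{eq:path} the integrand is at most $Cd\rho(y)^{-10}\min(r^{-1},m(t))\lesssim d\rho(y)^{-9}\sigma(t,x)^{-1}$. By Taylor's formula it also equals $\frac1{4\pi}\partial_tq^5(t,y)+O(d\,r\,m(t)^2\rho(y)^{-10})$. The first term is odd and has integral zero. Thus $|\eta|\lesssim d\rho m^2$, and we apply \eqref{eq:weights}.
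\end{proof}

\section{Radiation controls for all zero modes}\label{sec:controls}
We first find finitely many forces that fill the cokernel of $A(0)$. We then construct waves that exert these forces with slowly varying coefficients.

\subsection{Line integrals far from the core}
The next lemma replaces nondegeneracy.

\begin{lemma}[No zero mode is one-sided]\label{lem:lines}
Let $K\in\cN\setminus\{0\}$ satisfy $\int x_1VK=0$. Then the integral of $Q^3K$ over some straight line is negative.
\end{lemma}
\begin{proof}
The Kelvin transforms $|x|^{-1}Q(x/|x|^2)$ and $|x|^{-1}K(x/|x|^2)$ are bounded near zero and solve the stationary equation and its linearization. They therefore extend smoothly across zero. A nonzero solution of a Schr\"odinger equation with smooth potential cannot vanish to infinite order \cite{Aronszajn}. Let $H$ be the first nonzero Taylor term of the transform of $K$. It is a harmonic polynomial, homogeneous of a degree $n$, and $n\ge1$ by oddness. We obtain
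\begin{equation}\label{eq:tail}
 K(x)=H(x)|x|^{-2n-1}+O(|x|^{-n-2}).
\end{equation}
This holds for every nonzero zero mode. If $n=1$, expansion of $K=G_0VK$ identifies $H(x)=\frac1{4\pi}\int(x\cdot y)(VK)(y)\dd y$, and our hypothesis says that $\partial_1H=0$.

Suppose that all line integrals of $Q^3K$ are nonnegative. By \eqref{eq:dipole} and \eqref{eq:tail},
\[
 \kappa_1^{-3}\lambda^{n+7}(Q^3K)(\lambda x)\longrightarrow f(x):=x_1^3H(x)|x|^{-2n-10}\qquad(\lambda\to\infty),
\]
with domination by $C|x|^{-n-7}$. Hence $f$ has nonnegative integral over every line that misses the origin, and so over every such plane. Central projection onto $\Sph^2$ gives, for each unit vector $\theta$,
\[
 I(\theta):=\int_{x\cdot\theta=1}f=\int_{\Sph^2}\nu_1^3H(\nu)(\nu\cdot\theta)_+^{n+4}\dd\nu\ge0 .
\]
The function $\nu_1^3H(\nu)$ is a nonzero sum of spherical harmonics of degrees $j\le n+3$. Let $\mathsf L_j$ be the Legendre polynomial. By the Funk--Hecke and Rodrigues formulas \cite{Muller}, the kernel $(\nu\cdot\theta)_+^{n+4}$ multiplies the component of degree $j$ by
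\[
 2\pi\int_0^1s^{n+4}\mathsf L_j(s)\dd s=\frac{2\pi}{2^j}\binom{n+4}j\int_0^1s^{n+4-j}(1-s^2)^j\dd s>0 .
\]
Thus $I$ is not identically zero. Its mean is then positive, which says that
\[
 \int_{\Sph^2}\nu_1^3H(\nu)\dd\nu>0 .
\]

Now $5\nu_1^3=3\nu_1+(5\nu_1^3-3\nu_1)$ is a sum of harmonics of degrees one and three. The case $n=1$ is excluded by $\partial_1H=0$. So $n=3$, and the average of $H$ over rotations about the $x_1$-axis is a positive multiple of $5x_1^3-3x_1|x|^2$. The same average of $f$ is a positive multiple of
\[
 x_1^4(5x_1^2-3|x|^2)|x|^{-16},
\]
and its integrals over lines missing the origin are still nonnegative. But this function is negative at every point of the line $x_1=x_2=1$.
\end{proof}

\subsection{A finite family of forces}
For $\omega>0$ and an odd complex function $g\in C^\infty(\Sph^2)$, we define a free profile and its distortion by the potential,
\begin{equation}\label{eq:phi}
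 \phi^0(x)=\int_{\Sph^2}g(\theta)e^{i\omega x\cdot\theta}\dd\theta,\qquad
 \phi=\phi^0+G_\omega A(\omega)^{-1}V\phi^0 .
\end{equation}
Both are odd. They are $O(\rho^{-1})$ by stationary phase and \eqref{eq:S}.

\begin{proposition}[Balanced controls]\label{pr:controls}
There are profiles $\phi_1,\dots,\phi_N$ of the form \eqref{eq:phi}, with densities $g_j$ and distinct integer frequencies $\omega_j\ge2$, and there is $\beta\in\R\times[2,\infty)^N$, such that the functions
\[
 Z_0=x_1V,\qquad Z_j=5Q^3|\phi_j|^2\quad(1\le j\le N)
\]
span $Y$ modulo $\ran A(0)$, and $Z\cdot\beta:=\sum_{j=0}^N\beta_jZ_j$ belongs to $\ran A(0)$.
\end{proposition}
\begin{proof}
Fix a point $y\ne\mathscr Ry$ and a real $g_*\in C^\infty(\Sph^2)$. Write $x-y=r\nu$ with $|\nu|=1$. By stationary phase,
\begin{align*}
 \psi(x)&:=\omega\int_{\Sph^2}g_*(\theta)e^{i\omega(x-y)\cdot\theta}\dd\theta\\
 &\phantom{:}=\frac{2\pi}{ir}\big(g_*(\nu)e^{i\omega r}-g_*(-\nu)e^{-i\omega r}\big)+O\Big(\frac1{r(1+\omega r)}\Big).
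\end{align*}
The error tends to zero in $L^{2,-\gamma}$ as $\omega\to\infty$. The function $\phi^0=\psi-\psi\circ\mathscr R$ has the form \eqref{eq:phi} and is bounded in $L^{2,-\gamma}$. By \eqref{eq:agmon}, $\phi-\phi^0\to0$ in that space. Up to $o(1)$, the profile $\phi$ is thus a sum of four waves with fixed amplitudes and phases $\pm\omega|x-y|$, $\pm\omega|x-\mathscr Ry|$.

For $K\in\cN$, the weight $Q^3K$ is invariant under $\mathscr R$, and it is $O(\rho^{-8})$ by \eqref{eq:tail}. The difference of any two of the four phases has nonzero gradient off the line through $y$ and $\mathscr Ry$. By the Riemann--Lebesgue lemma the cross terms in $|\phi|^2$ disappear in the limit. In polar coordinates we obtain
\begin{equation}\label{eq:ray}
 \int Q^3K|\phi|^2\dd x\longrightarrow8\pi^2\int_{\Sph^2}g_*(\nu)^2\int_\R(Q^3K)(y+r\nu)\dd r\dd\nu .
\end{equation}

Let $\Sigma$ be the unit sphere of the finite-dimensional space $\{K\in\cN:\int Z_0K=0\}$. Line integrals of $Q^3K$ depend continuously on the line. By Lemma~\ref{lem:lines}, for each $K\in\Sigma$ some pair $(y,g_*)$ makes the limit in \eqref{eq:ray} negative. Finitely many pairs suffice by compactness, and the convergence is uniform on $\Sigma$. We assign them distinct large integer frequencies. Every $K\in\Sigma$ then has $\int Z_jK<0$ for some $j\ge1$.

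Consequently no nonzero $K\in\cN$ pairs nonnegatively with all of $\pm Z_0,Z_1,\dots,Z_N$. By convex separation, the cone generated by these functionals is the whole dual of $\cN$. In view of \eqref{eq:range}, this proves the spanning property. We obtain $\beta$ by writing the functional $-2(Z_1+\dots+Z_N)$ as an element of the cone.
\end{proof}

\subsection{A right inverse modulo the controls}
By Proposition~\ref{pr:controls} there are bounded maps $R_*:Y\to Y$ and $\Gamma_*:Y\to\C^{N+1}$, commuting with complex conjugation, such that
\[
 A(0)R_*+Z\cdot\Gamma_*=1,\qquad \Gamma_*=0\ \text{ on }\ran A(0).
\]
The operator $\widetilde A(\tau)=A(\tau)R_*+Z\cdot\Gamma_*$ is invertible on an interval about zero. Fix a real even $\chi\in C_c^\infty((-1,1))$, supported in this interval and equal to one near zero.

We now introduce a time scale $\ell\ge1$, large enough that $\chi=1$ on the support of $\chi(\ell\,\cdot)$. \emph{We assume $T\ge\ell$, and implicit constants are independent of $\ell$.} By Lemma~\ref{lem:symbol}, the symbols
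\begin{gather*}
 P=\chi(\tau),\qquad R=(1-\chi(\tau))A(\tau)^{-1},\qquad \Gamma=\chi(\tau)\Gamma_*\widetilde A(\tau)^{-1},\\
 P_\ell=\chi(\ell\tau),\qquad R_\ell=\chi(\ell\tau)R_*\widetilde A(\tau)^{-1}+(1-\chi(\ell\tau))A(\tau)^{-1}
\end{gather*}
define admissible operators, which preserve real functions. Multiplying the symbols, we find
\begin{equation}\label{eq:inverse}
 AR=1-P,\qquad AR_\ell=1-Z\cdot P_\ell\Gamma .
\end{equation}
We also have
\begin{equation}\label{eq:Gamma}
 \Gamma(0)(Z\cdot\beta)=0,\qquad \Gamma(\tau)=0\quad(|\tau|\ge1).
\end{equation}
For a $C^1$ function of time we put
\[
 [a]_k=\sup_\R m^{-k}\big(|a|+\ell|a'|\big).
\]
The kernel of $P_\ell$ is $\ell^{-1}\mathsf p(s/\ell)$, where $\mathsf p$ is the Schwartz kernel of $P$. By \eqref{eq:m} and $T\ge\ell$,
\begin{equation}\label{eq:smoothing}
 [P_\ell c]_2\lesssim\sup m^{-2}|c| .
\end{equation}

\subsection{The oscillating wave and the dipole wave}
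For real amplitudes $a=(a_1,\dots,a_N)$ with $[a]_1<\infty$, define
\begin{align*}
 v_a(t,x)&=\Re\sum_{j=1}^N\int_{\Sph^2}g_j(\theta)e^{i\omega_j(t+x\cdot\theta)}(Pa_j)(t+x\cdot\theta)\dd\theta,\\
 W_a^0(t,x)&=\Re\sum_{j=1}^Na_j(t)e^{i\omega_jt}\phi_j(x).
\end{align*}
The free wave $v_a$ has size $m$ near the core. We correct it for the moving potential up to an error of size $dm^2$.

\begin{lemma}[The oscillating wave]\label{lem:osc}
For small $d$ there are real functions $F_a$ and $r_a$, linear in $a$, such that $W_a=v_a+SF_a$ satisfies $F_a=V_qW_a-r_a$ and
\begin{equation}\label{eq:osc}
 \begin{gathered}
 |W_a|+|W_a^0|\lesssim[a]_1\rho^{\frac1{10}}\sigma^{-1},\qquad
 |W_a-W_a^0|\lesssim(d+\ell^{-1})[a]_1\rho^3\sigma^{-1},\\
 |r_a|\lesssim d[a]_1\rho^{-\frac72}\sigma^{-2}.
 \end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
Take $[a]_1=1$ and put $v_a^0=\Re\sum a_je^{i\omega_jt}\phi_j^0$. Lemma~\ref{lem:slow} and \eqref{eq:m} imply $|Pa(t+s)-a(t)|\lesssim\ell^{-1}\la s\ra^2m(t)$. Hence
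\[
 \|v_a-v_a^0\|_{X,1}\lesssim\ell^{-1},\qquad \|v_a\|_{X,1}\lesssim1 .
\]
The operator $\mathcal E=(V_q-V)SR$ has norm $O(d)$ for both $\|\cdot\|_{Y,1}$ and $\|\cdot\|_{Y,2}$. We set
\[
 \Theta=(1-\mathcal E)^{-1}V_qv_a,\qquad F_a=R\Theta,\qquad r_a=P\Theta .
\]
Then $\|F_a\|_{Y,1}+\|W_a\|_{X,1}\lesssim1$ and
\begin{equation}\label{eq:Theta}
 \Theta=Vv_a+(V_q-V)W_a .
\end{equation}
By \eqref{eq:inverse}, $F_a=VSF_a+\Theta-r_a=V_qW_a-r_a$.

Equation \eqref{eq:Theta} shows that $W_a$ differs from $(1+SRV)v_a^0$ by $O(d+\ell^{-1})$ in $\|\cdot\|_{X,1}$. The symbol of $1+SRV$ at $\omega_j$ maps $\phi_j^0$ to $\phi_j$. Lemma~\ref{lem:slow} therefore gives $\|W_a-W_a^0\|_{X,1}\lesssim d+\ell^{-1}$.

The time frequencies of $v_a$ lie in $|\tau|>1$. Thus $Pv_a=0$ and $PW_a=SRr_a$. Applying $P$ to \eqref{eq:Theta}, we obtain
\[
 (1-\mathcal E)r_a=[P,V_q]W_a=\int\mathsf p(s)\big(V_q(t+s)-V_q(t)\big)W_a(t+s)\dd s .
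\]
By \eqref{eq:path} and \eqref{eq:m}, $|V_q(t+s)-V_q(t)|\lesssim d\la s\ra^2m(t)\rho^{-8}$. The right side is consequently $O(d)$ in $\|\cdot\|_{Y,2}$, and the Neumann series gives $\|r_a\|_{Y,2}\lesssim d$.

The last two bounds in \eqref{eq:osc} now follow from $m\lesssim\rho\sigma^{-1}$. For the first we use Lemma~\ref{lem:free} on $v_a$, \eqref{eq:cone} on $SF_a$, and $|W_a^0|\lesssim m\rho^{-1}$.
\end{proof}

\begin{lemma}[The dipole wave]\label{lem:dip}
For each real $\alpha$ with $[\alpha]_2<\infty$ there is a real odd free wave $U_\alpha$, linear in $\alpha$, such that $\|\vec U_\alpha(0)\|_{\cH}\lesssim[\alpha]_2T^{-\frac12}$ and
\begin{equation}\label{eq:dip}
 |U_\alpha|\lesssim[\alpha]_2\min(\rho^{\frac1{10}}\sigma^{-1},\rho^3\sigma^{-2}),\qquad
 |U_\alpha-\alpha x_1|\lesssim\ell^{-1}[\alpha]_2\,\rho^4\sigma^{-2}.
\end{equation}
\end{lemma}
\begin{proof}
Fix a smooth $\zeta$ that vanishes on $(-\infty,-1]$ and equals one on $[0,\infty)$. Put
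\[
 b(t)=-\zeta(t/T)\int_t^\infty\alpha,\qquad U_\alpha=\frac3{4\pi}\int_{\Sph^2}\theta_1b(t+x\cdot\theta)\dd\theta .
\]
For $[\alpha]_2=1$ we have $|b|\lesssim m$ and $|b'|+\ell|b''|\lesssim m^2$, and $b'=\alpha$ on $[0,\infty)$. Lemma~\ref{lem:free} gives the energy bound and the first pointwise bound. For the other two we expand $b(t+x\cdot\theta)$ about $t$, to orders zero and one, and estimate the remainders by \eqref{eq:weights}. The constant term integrates to zero, and the linear term integrates to $\alpha x_1$.
\end{proof}

\section{Selection of the solution on the half-line}\label{sec:selection}
We choose the amplitudes and the remainder together, then estimate the energy. The constants are fixed in the following order: first $\ell$, then a radius $\Lambda\ge1$, and finally $d_*$. We set
\[
 \delta=\sqrt{\ell d}\qquad\text{and require}\qquad \delta\Lambda\le\ell^{-1}.
\]
In particular $d/\delta^2=\ell^{-1}$, and both $d$ and $d/\delta$ are at most $\delta$. Implicit constants in the next two subsections do not depend on $\ell$ or $\Lambda$.

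\subsection{The unknowns and the error}
Let $\mathcal B$ consist of the pairs $(c,z)$ such that $c\in C^1(\R;\R^{N+1})$, the function $z$ is real, odd and continuous on $[0,\infty)\times\R^3$, and
\[
 \|(c,z)\|:=\max\big([c]_2,\ \Lambda^{-1}\sup\sigma^2|z|\big)\le1 .
\]
This is a complete metric space. For $(c,z)\in\mathcal B$ we define
\begin{gather*}
 \alpha=\beta_0m^2+c_0,\qquad a_j=(\beta_jm^2+c_j)^{\frac12}\quad(1\le j\le N),\\
 w=W_a+\delta(U_\alpha+z)+\delta^{-1}\eta,\qquad u=q+\delta w,\qquad v_+=\delta v_a+\delta^2U_\alpha .
\end{gather*}
Then $u=v_++S(q^5+\delta F_a)+\delta^2z$. We expand $u^5$ and insert $F_a=V_qW_a-r_a$. For $t\ge0$, the equation
\begin{equation}\label{eq:integral}
 u=v_++S(u^5)
\end{equation}
becomes
\begin{equation}\label{eq:z}
 z=S\big(Vz+\alpha Z_0+10Q^3(W_a^0)^2+E\big),
\end{equation}
where
\begin{equation}\label{eq:E}
 \begin{aligned}
 E={}&V(U_\alpha-\alpha x_1)+(V_q-V)(U_\alpha+z)+\delta^{-2}V_q\eta+\delta^{-1}r_a\\
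 &+10(q^3-Q^3)w^2+10Q^3(w-W_a^0)(w+W_a^0)\\
 &+10\delta q^2w^3+5\delta^2qw^4+\delta^3w^5 .
 \end{aligned}
\end{equation}

We estimate sizes and differences at the same time. For a function $f$ depending on $(c,z)\in\mathcal B$ and a fixed weight $\mu$, write $f\preceq\mu$ if, pointwise,
\[
 |f(c,z)|\lesssim\mu\qquad\text{and}\qquad|f(c,z)-f(\tilde c,\tilde z)|\lesssim\mu\,\|(c-\tilde c,z-\tilde z)\| .
\]
Such bounds may be added, multiplied and inserted into linear estimates. By definition $z\preceq\Lambda\sigma^{-2}$. Since $\beta_j\ge2$, we have $a_j\ge m$. The identities $a_j-\tilde a_j=(c_j-\tilde c_j)/(a_j+\tilde a_j)$ and $a_j'=(\beta_jm^2+c_j)'/(2a_j)$, together with \eqref{eq:m}, give
\begin{equation}\label{eq:amplitudes}
 a_j,\ \ell a_j'\preceq m,\qquad \alpha,\ \ell\alpha'\preceq m^2 .
\end{equation}

\begin{lemma}[The error]\label{lem:error}
On $\mathcal B$ we have $w\preceq\rho^{\frac1{10}}\sigma^{-1}$ and $SE\preceq\ell^{-1}\sigma^{-2}$.
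\end{lemma}
\begin{proof}
By \eqref{eq:eta}, \eqref{eq:osc}, \eqref{eq:dip} and \eqref{eq:amplitudes},
\[
 w,\ W_a^0\preceq\rho^{\frac1{10}}\sigma^{-1},\qquad w-W_a^0\preceq\ell^{-1}\rho^3\sigma^{-1}.
\]
The same estimates bound the first six terms of \eqref{eq:E}, in order, by $\sigma^{-2}$ times
\[
 \ell^{-1}\rho^{-4},\qquad d\Lambda\rho^{-5},\qquad \frac d{\delta^2}\rho^{-5},\qquad
 \frac d\delta\rho^{-\frac72},\qquad d\rho^{-\frac{29}5},\qquad \ell^{-1}\rho^{-\frac{29}{10}} .
\]
The last three terms are bounded by
\[
 \delta\big(\rho^{-\frac{37}{10}}\sigma^{-3}+\rho^{-\frac85}\sigma^{-4}+\rho^{\frac12}\sigma^{-5}\big)\le3\delta\rho^{-\frac52}\sigma^{-2},
\]
because $\rho\le\sigma$. Hence $E\preceq\ell^{-1}\rho^{-\frac52}\sigma^{-2}$, and we apply \eqref{eq:cone}.
\end{proof}

\subsection{The fixed point}
On the whole time axis define $f_0$ by
\begin{equation}\label{eq:f0}
 \alpha Z_0+10Q^3(W_a^0)^2=Z\cdot c+f_0 .
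\end{equation}
The frequencies $\omega_j$ are distinct positive integers. The nonoscillating part of $10Q^3(W_a^0)^2$ is therefore $\sum_{j\ge1}a_j^2Z_j$. It follows that $f_0$ is the sum of $m^2Z\cdot\beta$ and finitely many terms $a_ja_ke^{i\omega t}\phi$, with $\omega$ a nonzero integer and $\phi\in Y$ fixed. The coefficients $m^2$ and $a_ja_k$ are $\preceq m^2$, and their derivatives are $\preceq\ell^{-1}m^2$. By \eqref{eq:Gamma}, the symbol of $\Gamma$ annihilates each of these terms at its own frequency. Lemma~\ref{lem:slow} yields $\Gamma f_0\preceq\ell^{-1}m^2$.

We extend $SE$ evenly in time and put $f=f_0+VSE$. This function is continuous with values in $Y$, since it is jointly continuous and $O(\rho^{-8})$. By Lemmas~\ref{lem:error} and~\ref{lem:slow},
\[
 f\preceq m^2\rho^{-\frac{11}2},\qquad \Gamma f\preceq\ell^{-1}m^2 .
\]
Define a map on $\mathcal B$ by
\begin{equation}\label{eq:map}
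 \widehat c=-P_\ell\Gamma f,\qquad \widehat z=S(E+R_\ell f).
\end{equation}
Lemma~\ref{lem:slow} and \eqref{eq:weights} give $R_\ell f\preceq C_\ell\,\rho^{-\frac72}\sigma^{-2}$, where $C_\ell\ge1$ is independent of $\Lambda$, $d$ and $T$. By \eqref{eq:smoothing} and \eqref{eq:cone},
\[
 \widehat c,\ \ell\,\widehat c\,'\preceq\ell^{-1}m^2,\qquad \widehat z\preceq C_\ell\,\sigma^{-2}.
\]
Thus both the size and the Lipschitz constant of \eqref{eq:map} are $O(\ell^{-1}+C_\ell\Lambda^{-1})$. We fix $\ell$, and then $\Lambda$, so that they are at most $\frac12$. We take $T_*=\ell$, and we take $d_*$ so small that $\delta\Lambda\le\ell^{-1}$ and Lemma~\ref{lem:osc} applies. The map is then a contraction of $\mathcal B$.

At its fixed point put $F=R_\ell f$. By \eqref{eq:inverse}, $F=VSF+f+Z\cdot c$. For $t\ge0$ this reads $F=Vz+f_0+Z\cdot c$. Since $z=S(E+F)$, \eqref{eq:f0} gives \eqref{eq:z}. Hence $u$ solves \eqref{eq:integral}.

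\subsection{Energy bounds and the free wave}
\begin{proof}[Proof of Theorem~\ref{th:path}]
Now that $\ell$ is fixed, $\delta\lesssim\sqrt d$. Lemmas~\ref{lem:free} and~\ref{lem:dip} prove the first bound in \eqref{eq:shadow}. By \eqref{eq:integral} and Lemma~\ref{lem:core},
\[
 u-v_+-q=S(F_1+F_2),\qquad F_1=\delta V_qw,\qquad F_2=u^5-q^5-\delta V_qw-q_{tt}.
\]
The bound on $w$ in Lemma~\ref{lem:error} and \eqref{eq:path} imply $|F_1|\lesssim\delta m\rho^{-7}$ and $|F_2|\lesssim\delta^2m^2\rho^{-2}$.

Let $\mathcal U$ be the free wave group, and let $I\subset[0,\infty)$ be a bounded interval. Then
\[
 \Big\|\int_I\mathcal U(-s)(0,F_1(s))\dd s\Big\|_{\cH}^2
 =\iint_{I\times I}\big\la\cos\big((s-s')\sqrt{-\Delta}\big)F_1(s),F_1(s')\big\ra\dd s\dd s' .
\]
By the strong Huygens principle, the parts of the two sources in $|x|<\frac12|s-s'|$ have zero pairing. The integrand is therefore at most $C\la s-s'\ra^{-2}\|\rho^2F_1(s)\|_2\|\rho^2F_1(s')\|_2$. We use Schur's test for $F_1$ and Minkowski's inequality for $F_2$ to obtain
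\[
 \Big\|\int_I\mathcal U(-s)(0,F_1+F_2)\dd s\Big\|_{\cH}\lesssim\delta\Big(\int_Im^2\Big)^{\frac12}+\delta^2\int_Im^2 .
\]
Hence the backward Duhamel integrals over $[t,t_1]$ converge in $\cH$ as $t_1\to\infty$, locally uniformly in $t$. By Kirchhoff's formula their pointwise limit is $S(F_1+F_2)$. Since $\int_t^\infty m^2\lesssim(T+t)^{-1}$ and $\|q_t\|_2\lesssim dm$, this proves the second bound in \eqref{eq:shadow}.

The pair $(q,q_t)$ is continuous in $\cH$ by \eqref{eq:path} and $q=G_0q^5$, and so $\vec u$ is continuous. The function $u$ is real and odd, and it satisfies \eqref{eq:wave} in distributions by \eqref{eq:integral}. Finally $|u|\lesssim\rho^{-\frac9{10}}$, so $u\in L_t^\infty L_x^{10}$.
\end{proof}

\subsection{The alternating path and exclusion of fixed profiles}\label{sec:exclusion}
\begin{proof}[Proof of Theorem~\ref{th:main}]
We use the chart and the vector $e$ of Section~\ref{sec:hopf}. Choose a smooth $\vartheta:\R\to[0,1]$ that vanishes on $(-\infty,0]$ and satisfies $\vartheta(1)=1$ and $\vartheta(s+2)=\vartheta(s)$ for $s\ge0$. With $T=d^{-5}$, put
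\[
 \xi(t)=d\,\vartheta\big(\log_4(t/T)\big)\,e\quad(t\ge T),\qquad \xi(t)=0\quad(t\le T).
\]
This definition and Proposition~\ref{pr:shape} give \eqref{eq:main-nodes}. We have $|\xi^{(k)}|\lesssim dm^k$ for $k\le2$. By \eqref{eq:chart-decay}, the path $q(t)=q_{\xi(t)}$ satisfies \eqref{eq:path} with $Q=Q_o$ and with $d$ replaced by $Cd$. For small $d$ we may apply Theorem~\ref{th:path}. Since $(d/T)^{\frac12}=d^3$, it provides a bounded odd solution satisfying \eqref{eq:main-bounds} and \eqref{eq:main-limit}.

Suppose that $\vec u(T_n)$ has a decomposition of the excluded kind. Let $f_1,\dots,f_J\ne0$ be the position components of its profiles, and let $\Psi_{j,n}$ be its similarities. Free waves of finite energy tend to zero in $L^6$, by dispersion and density. Thus \eqref{eq:main-limit} implies
\[
 q_{\xi(T_n)}-\sum_{j=1}^J\Psi_{j,n}f_j\longrightarrow0\quad\text{in }L^6 .
\]
In particular $J\ge1$. For $j\ne1$, separation means that $\Psi_{1,n}^{-1}\Psi_{j,n}$ leaves every compact set. By \eqref{eq:escape},
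\[
 \Psi_{1,n}^{-1}q_{\xi(T_n)}\rightharpoonup f_1\ne0 .
\]
For even $n$ the core is $Q_o$. By \eqref{eq:escape} again, $\Psi_{1,2k}^{-1}$ has a convergent subsequence, and so $f_1\in\Sim\cdot Q_o$. The odd indices give $f_1\in\Sim\cdot q_{de}$ in the same way. Hence $q_{de}\in\Sim\cdot Q_o$, contrary to \eqref{eq:main-nodes}.
\end{proof}

\appendix
\section{Notation}
\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
Symbol & Meaning & Reference\\
\midrule
$\rho,m,\sigma$ & The weights $\la x\ra$, $(T^2+t^2)^{-1/2}$ and $T+t+|x|$ & \eqref{eq:weights}\\
$S,G_\tau,A$ & Advanced propagator, its symbol, and $1-VS$ & \eqref{eq:S}\\
$\eta$ & The correction $S(q^5)-q$ to the moving core & Lemma~\ref{lem:core}\\
$Z,\beta$ & Control forces and their balancing coefficients & Proposition~\ref{pr:controls}\\
$P,P_\ell$ & Cutoffs to low time frequencies & \eqref{eq:inverse}\\
$R,R_\ell,\Gamma$ & Partial inverses of $A$ and the required control & \eqref{eq:inverse}\\
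$W_a,U_\alpha$ & Oscillating wave and dipole wave & Lemmas~\ref{lem:osc}, \ref{lem:dip}\\
$\ell,\delta$ & Time scale and size of the amplitudes & Section~\ref{sec:selection}\\
\bottomrule
\end{tabular}
\end{center}

\section*{Statement on use of AI}
The proof and the text were produced by an AI system (Claude). No step relies on numerical computation.

\end{document}
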